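\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp quantitative soliton resolution for the radial 3D energy-critical wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R. Shen proved that a global radial solution of the focusing quintic wave equation in $\R^3$ is $\eps$-close to a sum of bubbles and a free wave, except in a preparation period and finitely many collision periods. His bound on these periods is exponential in $\eps^{-4}$. We prove a version that is sharp in $\eps$. If the data have size at most $c\eps$ outside a ball of radius $R$, the preparation period ends by the time $e^{C(1+E)}\eps^{-2}R$, where $E$ is the energy. Afterwards there is at most one bubble and at most one collision period. This period has length at most $C\eps^{-2}\lambda$, where $\lambda$ is the scale of the bubble. The constants $c,C$ are absolute. Examples show that these three powers of $\eps$ are optimal and that the preparation time must depend on $E$.
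\end{abstract}

\section{Introduction}

\subsection{Background}

We study radial solutions of
\[
 \partial_t^2u-\Delta u=u^5,\quad (x,t)\in\R^3\times\R;\qquad \vec u(0)\in\HH=\dot H^1\times L^2. \qquad\hbox{(CP1)}
\]
Here $\vec u=(u,u_t)$. The energy $E=\frac12\|\vec u\|_\HH^2-\frac16\int u^6\dd x$ is conserved. We put
\[
 \|(u_0,u_1)\|_{\HH(R)}^2=\int_{|x|>R}(|\nabla u_0|^2+u_1^2)\dd x,\qquad Y(I)=L^5(I;L^{10}(\R^3)).
\]
The nonzero radial stationary solutions are the bubbles $\pm W_\lambda$, where
\[
 W(x)=\big(\tfrac13+|x|^2\big)^{-1/2},\qquad W_\lambda(x)=\lambda^{-1/2}W(x/\lambda).
\]
Their common energy is denoted by $E_W$.

\paragraph{Soliton resolution} Duyckaerts-Kenig-Merle \cite[Theorem 1]{dkm} proved that for every radial solution defined for all $t\ge0$ there are a free wave $v_L$, an integer $J_\infty\ge0$, signs $\zeta_j$ and scales $\lambda_{J_\infty}(t)\ll\dots\ll\lambda_1(t)\ll t$ such that
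\begin{equation}\label{resolution}
 \vec u(t)=\vec v_L(t)+\sum_{j=1}^{J_\infty}\zeta_j(W_{\lambda_j(t)},0)+o(1)\quad\hbox{in $\HH$ as } t\to+\infty.
\end{equation}
See \cite{dkmodd,jl} for higher dimensions. The \emph{outgoing profile} of $v_L$, or of $u$, is the function $h\in L^2(\R)$ such that $r\partial_tv_L(r,t)-h(t-r)\to0$ in $L^2({\rm d}r)$. We regard $4\pi\int_a^bh^2$ as the energy emitted between the times $a$ and $b$.

\paragraph{Quantitative resolution} Shen \cite[Theorem 1.1]{shen1} described the solution at finite times. Assume $E_W\le E<E_0$ and $\|\vec u(0)\|_{\HH(R)}<c(E_0)\eps^2$. His theorem gives stable periods $[a_k,b_k]$, in which a decomposition like \eqref{resolution} holds with error $\eps$, separated by collision periods $[b_k,a_{k+1}]$. The numbers of bubbles and of collisions are bounded by about $E/E_W$, and
\[
 a_1/R\le L,\qquad a_{k+1}/b_k\le L,\qquad L=\exp\big(C(E_0)\eps^{-4}\log(1/\eps)\big).
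\]
We know of no later improvement of these bounds.

\paragraph{Number of bubbles} In subsequent work \cite{shen2}, Shen proved that $J_\infty\le1$, together with the analogous result for type II blow-up. This is a statement about the final state. Without radial symmetry, concentric two-bubble solutions do exist, see Chen-Holmer-Shen \cite{chs}.

\subsection{Main topic and idea}

Our aim is to find the true lengths of the exceptional periods and the true number of bubbles in the stable ones.

\paragraph{Reduction to a system of ODEs} As in \cite{shen1}, at each time $t$ we subtract from $u$ the free wave that has the same radiation outside the light cone with vertex $(0,t)$. We show that the remainder, as a function of $-\log r$, solves the Emden-Fowler system up to an error that obeys one scalar differential inequality. The Hamiltonian of this system is the classical Pohozaev quantity. When the radiation is weak, the remainder follows homoclinic loops, one for each bubble. When a maximal function of the radiation is small too, the Hamiltonian excludes a second loop. No bound on the energy enters this argument.

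\paragraph{Decay of the radiation} At these selected times, the energy not yet radiated differs from $0$ or $E_W$ by a cubic error in the radiation strength. Its decrease between two times is quadratic in the radiation. Comparing the two facts gives a recursion over dyadic time intervals. This recursion replaces the counting of intervals that causes the exponential loss in \cite{shen1}.

\medskip
The principle that weak radiation forces soliton resolution, and the accounting of bubbles by radiated energy, come from \cite{shen1}, which builds on the channels of energy of \cite{dkm}. To our recollection, the selection of times by a maximal inequality for the radiation is used in \cite{shen2}, and we claim no novelty for that idea. We do not use the results of \cite{shen1,shen2} in the proofs.

\subsection{Main results}

\begin{theorem}\label{main}
There are absolute constants $\eps_0,c,C>0$ with the following property. Let $0<\eps\le\eps_0$. Let $u$ be a radial solution of (CP1), defined for all $t\ge0$, with energy $E$. Let $R>0$ satisfy $\|\vec u(0)\|_{\HH(R)}\le c\eps$. Then there are $m\in\{1,2\}$ and times $R\le a_1<b_1<\dots<a_m<b_m=+\infty$ such that the following hold.
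\begin{itemize}
\item[(a)] (Stable periods) Let $v_k$ be the radial free wave with outgoing profile $h\one_{(-\infty,b_k)}$. There are $J_k\in\{0,1\}$, a sign $\zeta$ and scales $0<\lambda(t)\le\eps^2t$ such that
\[
 \|\vec u(t)-J_k\zeta(W_{\lambda(t)},0)-\vec v_k(t)\|_\HH\le\eps\quad\hbox{for all finite } t\in[a_k,b_k].
\]
Moreover $4\pi\int_{a_k}^{b_k}h^2\le\eps^2$, and
\[
 \|v_k\|_{Y([a_k,\infty))}+\sup_{t\ge a_k}\Big(\|v_k(t)\|_{L^6}+\|\nabla_{t,x}v_k(t)\|_{L^2(|x|<t-a_k)}\Big)\le\eps.
\]
\item[(b)] (Collision period) If $m=2$, then $J_1=1$, $J_2=0$, and
\[
 a_2-b_1\le C\eps^{-2}\lambda(b_1),\qquad a_2\le2b_1,\qquad \Big|4\pi\int_{b_1}^{a_2}h^2-E_W\Big|\le\eps^2.
\]
Also $\|h\|_{L^2(t/2,t)}\ge c\eps$ for every $t\in[b_1,a_2]$.
\item[(c)] (Preparation period) $a_1\le e^{C(1+E)}\eps^{-2}R$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
Theorem \ref{main} is optimal in the following respects, for all sufficiently small $\eps$.
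\begin{itemize}
\item[(i)] If $c\eps$ is replaced by $3\eps$ in the hypothesis, then (a) and (b) cannot be achieved with $a_1/R$ bounded in terms of $\eps$ and $E$.
\item[(ii)] There is a fixed solution with compactly supported data for which (a) forces $a_1\gtrsim\eps^{-2}$.
\item[(iii)] There are a solution of energy $E_W$ and a radius $R$ satisfying the hypothesis for which (a), (b) and (c) force $m=2$ and $a_2-b_1\gtrsim\eps^{-2}\lambda(b_1)$.
\item[(iv)] There are solutions with data supported in $\{|x|\le2\}$ and arbitrarily large energy for which (a) and (b) force $a_1\gtrsim E^{5/42}$.
\end{itemize}
\end{theorem}

\begin{remark}
By (iv), the energy cannot be removed from (c), the only place where it occurs. We have not determined the optimal dependence on $E$. It lies between a power and an exponential.
\end{remark}

\begin{remark}
In \cite{shen1} the profile is $G_+(s)=h(-s)$, and the last ball in (a) has radius $t-a_k/\ell$ for some $\ell>1$. Deleting $[a_k,2a_k)$ from each stable period gives that form of (a) with $\ell=2$ and $a_2\le4b_1$. This is possible because the proof gives $b_1>2a_1$.
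\end{remark}

\begin{remark}
Proposition \ref{global} is a version of Theorem \ref{main} with explicit rates in $t$. For data supported in $\{|x|\le R\}$, together with \eqref{scalebound}, it gives $\lambda(t)\le e^{C(1+E)}R$ in the stable periods. Thus growing scales, such as those constructed by Donninger-Krieger \cite{dk}, cannot arise from compactly supported data.
\end{remark}

\subsection{Structure of this work}
Section 2 contains preliminaries and the reduction to a system of ODEs, which is analysed in Section 3. Section 4 treats times of weak radiation. Theorems \ref{main} and \ref{sharp} are proved in Sections 5 and 6.

\section{Preliminary results}

\paragraph{Notations} Constants in $\lesssim$ and $O(\cdot)$ are absolute unless a subscript says otherwise. We write $r=|x|$, $\psi=ru$ and $F=ru^5$, so that $\psi_{tt}-\psi_{rr}=F$. For radial $f\in\dot H^1$ we have
\[
 \|\nabla f\|_2^2=4\pi\int_0^\infty|(rf)'|^2\dd r,\qquad r^{1/2}|f(r)|+\|(rf)'\|_{L^2(r,\infty)}\lesssim\|\nabla f\|_{L^2(|x|>r)}.
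\]
For $\gamma\in L^2(\R)$, the function $v=r^{-1}\int_{t-r}^{t+r}\gamma$ is the radial free wave with outgoing profile $-\gamma$, and $\|\vec v\|_\HH^2=8\pi\|\gamma\|_2^2$.

\subsection{Radiation profiles}

In Sections 2--5, $u$ is a radial solution defined for $t\ge0$, and
\[
 \delta:=\|\vec u(0)\|_{\HH(R)}
\]
is below a small absolute constant. By the small data theory \cite{km} and finite speed of propagation, $u$ extends to $\{t<0,\ r\ge R+|t|\}$, and
\begin{equation}\label{exterior}
 \|\vec u(t)\|_{\HH(R'+|t|)}\lesssim\|\vec u(0)\|_{\HH(R')},\qquad R'\ge R,\ t\in\R.
\end{equation}
In particular
\begin{equation}\label{outer}
 |u(r,t)|\lesssim\delta r^{-1/2},\qquad t\ge R,\ r\ge2t.
\end{equation}
By \eqref{resolution}, $\vec u(t)$ is bounded in $\HH$ for $t\ge0$, and $E=4\pi\|h\|_2^2+J_\infty E_W$. Hence $|F|\lesssim_ur^{-3/2}$, and we may integrate along characteristics up to infinity:
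\begin{equation}\label{char}
\begin{aligned}
 (\psi_t-\psi_r)(r,t)&=2h(t-r)-\int_r^\infty F(r',t-r+r')\dd r',\\
 (\psi_t+\psi_r)(r,t)&=2g(t+r)+\int_r^\infty F(r',t+r-r')\dd r',\qquad t+r\ge R.
\end{aligned}
\end{equation}
The limit in the first line is identified by \eqref{resolution}. The second line defines the incoming profile $g$. By \eqref{exterior},
\begin{equation}\label{gsmall}
 \|g\|_{L^2(R,\infty)}+\|h\|_{L^2(-\infty,-R)}\lesssim\delta.
\end{equation}
For $t\ge R$ we define the \emph{remaining energy}
\[
 \EE(t)=E-4\pi\int_{-\infty}^th^2-4\pi\int_t^\infty g^2.
\]
Then $\EE(\infty)=J_\infty E_W\ge0$, and
\begin{equation}\label{balance}
 4\pi\int_t^{t'}h^2=\EE(t)-\EE(t')+O(\delta^2),\qquad R\le t\le t'\le\infty.
\end{equation}

\subsection{Radiation strength}

For $t\ge R$ put $\gamma_t=-h\one_{(-\infty,t)}+g\one_{(t,\infty)}$ and
\[
 v^t(r,t')=\frac1r\int_{t'-r}^{t'+r}\gamma_t,\qquad \mu_t(r)=r^{-1/2}\int_{t-2r}^{t+2r}|\gamma_t|,\qquad \rho(t)=\|\mu_t\|_{L^2({\rm d}r/r)}.
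\]
Then $\EE(t)=E-\frac12\|\vec v^{\,t}\|_\HH^2$, and $|v^t(r,t')|\le r^{-1/2}\mu_t(r)$ for $r\ge|t'-t|$. Since $r^{1/2}\mu_t(r)$ is nondecreasing, $\sup\mu_t\lesssim\rho(t)$.

The contribution of $h$ is measured by the seminorm
\[
 N_t(f)=\bigg(\int_0^\infty\Big(\int_{t-2r}^t|f|\Big)^2\frac{{\rm d}r}{r^2}\bigg)^{1/2}.
\]
Hardy's inequality gives $N_t(f)\lesssim\|f\|_2$. In the same way, \eqref{gsmall} gives $N_t(h)\le\rho(t)\le N_t(h)+O(\delta)$. The definition shows that
\begin{gather}
 \|f\|_{L^1(t-\tau,t)}\lesssim\tau^{1/2}N_t(f),\label{N1}\\
 N_t(f)\le N_{t'}(f),\quad N_t(f)\lesssim(t-t')^{-1/2}\|f\|_1\qquad\hbox{if $t>t'$ and $f=0$ on $(t',\infty)$}.\label{N2}
\end{gather}
Consequently, if $f$ is supported in $[t'-\ell,t']$, then for all $t$
\begin{equation}\label{N3}
 N_t(f)\lesssim\Big(\frac{\ell}{\ell+(t-t')_+}\Big)^{1/2}\|f\|_2.
\end{equation}

\subsection{Reduction to a system of ODEs}

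Fix $t\ge R$ and let $w=r(u-v^t)$. We use the variable $y=-\log r$, denote $\partial_y$ by a dot, and regard $\mu=\mu_t$ as a function of $y$. Let
\[
 (Kf)(y)=\int_{-\infty}^ye^{-(y-y')/2}f(y')\dd y'=r^{1/2}\int_r^\infty r'^{-3/2}f\dd r',
\]
and define
\begin{gather*}
 U=r^{-1/2}w(r,t),\qquad \Omega=\sup_{|t'-t|\le r}|r^{1/2}u(r,t')-U|,\\
 \mathcal N=5(|U|+\Omega)^4\Omega,\qquad B=K(U^5),\qquad Z=K\mathcal N.
\end{gather*}

\begin{lemma}\label{reduction}
We have $U\in H^1(\R)$ and $\Omega\le\mu+Z$. At time $t$,
\begin{equation}\label{wbounds}
 |r^{1/2}w_t|\le Z,\qquad |r^{1/2}w_r-B|\le Z.
\end{equation}
The functions $U,B,Z$ tend to $0$ as $y\to\pm\infty$ and satisfy
\begin{equation}\label{ode}
\begin{gathered}
 \dot U=\tfrac12U-B+\xi,\quad |\xi|\le Z,\qquad \dot B=-\tfrac12B+U^5,\\
 \dot Z\le-\tfrac12Z+5(|U|+\mu+Z)^4(\mu+Z).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
In the region $r\ge|t'-t|$, the terms $g,h$ in \eqref{char} are exactly the contribution of $rv^t$. Thus, with $F_\pm=F(r',t'\pm(r'-r))$,
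\[
 w_t(r,t')=\frac12\int_r^\infty(F_--F_+)\dd r',\qquad w_r(r,t')=\frac12\int_r^\infty(F_-+F_+)\dd r'.
\]
The points involved lie in the same region, where $|r^{3/2}F-U^5|\le\mathcal N$. So \eqref{wbounds} holds throughout the region. Integrating the bound for $w_t$ in time gives $\Omega\le\mu+Z$. Since $\dot U=\frac12U-r^{1/2}w_r$, we obtain \eqref{ode}. Also $U\in H^1$, because $u(t)-v^t(t)\in\dot H^1$.

For the limits, note that $\mu\to0$ at both ends. It therefore suffices to show that $\sup_{|t'-t|\le r}r^{1/2}|u(r,t')|$ tends to $0$ as $r\to0$ and as $r\to\infty$. The first limit follows from the continuity of $u$ in $\dot H^1$. For the second, fix $R'\ge R$. Each point with $r\ge|t'-t|$ is within radial distance $R'+t$ of the region $r\ge R'+|t'|$, and $\psi_r$ is bounded in $L^2({\rm d}r)$. By \eqref{exterior}, the upper limit is $O(\|\vec u(0)\|_{\HH(R')})$. Now let $R'\to\infty$.
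\end{proof}

\section{Analysis of the reduced system}

In this section $X=(U,B,Z)$ is any locally Lipschitz solution of \eqref{ode} with $Z,\mu\ge0$ and $X(\pm\infty)=0$. Put
\[
 A=U-B,\qquad P=-\tfrac12AB+\tfrac16U^6=\tfrac12(B-\tfrac12U)^2-\tfrac18U^2+\tfrac16U^6.
\]
Direct computation gives
\begin{equation}\label{AP}
 \dot A=\tfrac12A-U^5+\xi,\qquad \dot P=(U^5-\tfrac12B)\xi.
\end{equation}
The \emph{unperturbed system} is the one with $Z=0$, namely $\ddot U=\frac14U-U^5$. It conserves $P$, and the sets $\{|P|\le{\rm const}\}$ are compact. Its solutions with $P=0$ are zero and the translates of $\pm\mathbf S$, where
\[
 \mathbf S=(S,\tfrac12S-\dot S,0),\qquad S(y)=r^{1/2}W(r)=(\tfrac13e^y+e^{-y})^{-1/2}.
\]
The bubble $W_\lambda$ corresponds to $S(y+\log\lambda)$.

\begin{lemma}\label{alternative}
For every $\theta>0$ there is $\eta\in(0,\theta]$ such that, if $\sup\mu\le\eta$, one of the following holds for some signs $\zeta_i$ and points $y_i$:
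\begin{itemize}
\item[(0)] $|X|\le\theta$ on $\R$;
\item[(1)] $|X-\zeta_1\mathbf S(\cdot-y_1)|\le\theta$ on $\R$;
\item[(2)] $y_2-y_1\ge1/\theta$ and $|X-\zeta_1\mathbf S(\cdot-y_1)-\zeta_2\mathbf S(\cdot-y_2)|\le\theta$ on $(-\infty,y_2+1/\theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X_n$ be solutions with $\sup\mu_n\le\eta_n\to0$. It suffices to show that one of the alternatives holds along a subsequence. We use three facts.

First, if $|U_n|,Z_n,\eta_n\le\frac1{10}$, then $\dot Z_n\le-\frac12Z_n+\frac1{20}(\eta_n+Z_n)$. So on an interval where $|U_n|\le\frac1{10}$, the function $Z_n$ stays below the larger of $\eta_n$ and its initial value, provided that value is small. On such an interval $B_n$ stays bounded as well.

Second, suppose $X_n(s_n)$ converges to a point with $Z=0$. By Gronwall's inequality, $X_n(s_n+\cdot)$ converges to an unperturbed solution, locally uniformly on $[0,\infty)$.

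Third, an unperturbed solution with $|U|\le\frac1{10}$ on $(-\infty,0]$ satisfies $\partial_y^2(U^2)\ge\frac25U^2$ there. It therefore tends to zero at $-\infty$ and has $P=0$. If $|U|\le\frac1{10}$ on all of $\R$, the solution is zero.

If $|U_n|<\frac1{10}$ everywhere, these facts and the Arzel\`a-Ascoli theorem show that every sequence of translates of $X_n$ tends to zero. This gives (0).

Otherwise, translate so that $0$ is the first point where $|U_n|=\frac1{10}$. A subsequence converges locally uniformly to some $\zeta_1\mathbf S(\cdot-y_1)$. Choose $L>0$ with $S(\cdot-y_1)<\frac1{10}$ on $[L,\infty)$. Let $s_n\in(L,\infty]$ be the next point where $|U_n|=\frac1{10}$. Then $s_n\to\infty$, and $Z_n\to0$ uniformly on $(-\infty,s_n)$. By the third fact, $X_n$ tends to zero along any sequence of points in $(-\infty,s_n)$ whose distances to $0$ and to $s_n$ tend to infinity. If $s_n=\infty$ along a subsequence, we get (1). If not, a subsequence of $X_n(s_n+\cdot)$ converges locally uniformly to a translate of $\pm\mathbf S$, and we get (2).
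\end{proof}

\begin{lemma}\label{linear}
Let $\theta$ be small, $\sup\mu\le\theta$, $\mu\in L^2$ and $U\in H^1$. Suppose that alternative $(J)$ holds with $J\in\{0,1\}$. After moving $y_1$ by $O(\theta)$, the function $Q=J\zeta_1S(\cdot-y_1)$ satisfies
\[
 \|U-Q\|_{H^1}+\|Z\|_{L^2\cap L^\infty}\lesssim\|Q^4\mu\|_2+\|\mu^5\|_2.
\]
\end{lemma}

\begin{proof}
By the intermediate value theorem we can move $y_1$ so that $\tilde U=U-Q$ is orthogonal to $\dot Q$. We still have $|\tilde U|\lesssim\theta$. From \eqref{ode},
\[
 \dot Z\le(-\tfrac14+CQ^4)Z+C\big(Q^4\mu+\mu^5+\theta|\tilde U|\big).
\]
Since $\int Q^4\lesssim1$, Gronwall's and Young's inequalities give
\[
 \|Z\|_{L^2\cap L^\infty}\lesssim\|Q^4\mu\|_2+\|\mu^5\|_2+\theta\|\tilde U\|_2.
\]
Eliminating $B$ from \eqref{ode}, we find
\[
 (-\partial_y^2+\tfrac14-5Q^4)\tilde U=O(\tilde U^2)-\tfrac12\xi-\dot\xi.
\]
The operator on the left is Fredholm from $H^1$ to $H^{-1}$. Its kernel is $\R\dot Q$, because the decaying solutions of this ODE form a space of dimension at most one. Hence $\|\tilde U\|_{H^1}\lesssim\theta\|\tilde U\|_2+\|Z\|_2$. Combine the two estimates and absorb the terms containing $\theta$.
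\end{proof}

\begin{lemma}\label{nosecond}
If $\theta$ is small enough, then alternative (2) is incompatible with the bound $\mu(y)\le\theta e^{-(y-y_1)/2}$ for $y\ge y_1$.
\end{lemma}

\begin{proof}
Suppose both hold. For $y\ge y_1$ put $z=Z+\theta e^{-(y-y_1)/2}$. Then
\begin{equation}\label{zineq}
 |\xi|\le z,\qquad \dot z\le\big(-\tfrac12+5(|U|+z)^4\big)z,\qquad z(y_1)+|P(y_1)|\lesssim\theta.
\end{equation}

\emph{Step 1: decay along any number of loops.} Let $\Lambda=100\int S^4$. Every unperturbed solution with $P=0$ has $5\int U^4\le\Lambda/20$. By continuous dependence, there is an absolute $\theta_1>0$ such that $5\int_I(|U|+z)^4\le\Lambda/10$ on each interval $I$ of length $\Lambda$ on which $|P|+z\le\theta_1$. As long as $|P|+z\le\theta_1$, we therefore have
\begin{equation}\label{zdecay}
 z(y')\lesssim z(y)e^{-2(y'-y)/5},\qquad y_1\le y\le y'.
\end{equation}
In the same range $|\dot P|\lesssim z$ by \eqref{AP}, so $|P|+z\lesssim\theta$. By continuity these bounds hold on all of $[y_1,\infty)$. Since $P(+\infty)=0$, it follows that
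\begin{equation}\label{Pz}
 |P(y)|\lesssim z(y),\qquad y\ge y_1.
\end{equation}

\emph{Step 2: the neck between the first two loops.} Let $d=e^{-L/2}$, where $L$ is a large absolute constant, and take $\theta$ much smaller than $d^2$. Translate $[y_1+L,y_2-L]$ to $[0,T]$. By alternative (2),
\[
 |A|+|B|\lesssim d\ \hbox{ on }[0,T],\qquad |B(0)|\ge d/2,\qquad |A(T)|\ge d/2.
\]
By \eqref{ode} and \eqref{AP},
\begin{equation}\label{duhamel}
\begin{aligned}
 B(y)&=B(0)e^{-y/2}+\int_0^ye^{-(y-y')/2}U^5\dd y',\\
 A(y)&=A(T)e^{-(T-y)/2}+\int_y^Te^{-(y'-y)/2}(U^5-\xi)\dd y'.
\end{aligned}
\end{equation}
Let $q(y)=\min(y,T-y)$ and $M=\sup_{[0,T]}e^{q/4}|U|$. Adding the two formulas and using \eqref{zdecay} gives $M\lesssim d+d^4M+\theta$. Hence $|U|\lesssim de^{-q/4}$. Now $\int_0^T(|U|+z)^4\lesssim1$, so \eqref{zineq} improves the decay of $z$ to $z\lesssim\theta e^{-y/2}$.

Insert these bounds in \eqref{duhamel}. We get $|B|\lesssim e^{-y/2}+e^{-5(T-y)/4}$ and
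\[
 |B(T/2)-B(0)e^{-T/4}|+|A(T/2)-A(T)e^{-T/4}|\lesssim(d^5+\theta)e^{-T/4}.
\]
Also $U(T/2)^6\lesssim d^6e^{-3T/4}$. For small $d$ this gives
\[
 |P(T/2)|\gtrsim d^2e^{-T/2}.
\]
On the other hand, \eqref{AP} and \eqref{Pz} give
\[
 |P(T/2)|\lesssim z(T)+\int_{T/2}^T(|B|+|U|^5)z\dd y\lesssim\theta e^{-T/2}.
\]
This contradicts $\theta\ll d^2$.
\end{proof}

\section{Soliton resolution at times of weak radiation}

Fix a small absolute $\theta$ for which Lemmas \ref{linear} and \ref{nosecond} hold. Then fix a small absolute $\rho_0$ such that $\rho(t)\le\rho_0$ implies $\sup\mu_t\le\eta$, with $\eta$ as in Lemma \ref{alternative}.

A time $t\ge R$ is called \emph{quiet} if $\rho(t)\le\rho_0$. Its \emph{type} $J\in\{0,1,2\}$ is the alternative of Lemma \ref{alternative} that holds for the functions of Lemma \ref{reduction}. For $J\ge1$ we put $\lambda(t)=e^{-y_1}$ and $\zeta=\zeta_1$. When $J=1$, the point $y_1$ is the one given by Lemma \ref{linear}.

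\begin{proposition}\label{quiet}
Let $t$ be quiet, of type $J$.
\begin{itemize}
\item[(i)] If $J\le1$, put $\sigma(t)=\|Q^4\mu_t\|_2+\rho(t)^5\lesssim\rho(t)$. Then
\begin{gather}
 \|\vec u(t)-\vec v^{\,t}(t)-J\zeta(W_{\lambda(t)},0)\|_\HH\lesssim\rho(t),\label{close}\\
 |\EE(t)-JE_W|\lesssim\rho(t)\sigma(t),\label{energy}\\
 |u(r,t')-J\zeta W_{\lambda(t)}(r)|\lesssim\rho(t)r^{-1/2},\qquad r\ge|t'-t|.\label{cone}
\end{gather}
\item[(ii)] Suppose $J\ge1$ and $|u(r,t)|\le\alpha r^{-1/2}$ for $r\ge r_0$, where $\alpha\le\rho_0$. Then $\lambda(t)<r_0$. If $J=1$, then $\lambda(t)\lesssim(\alpha+\rho(t))^2r_0$.
\item[(iii)] The type is constant on every interval of quiet times. For type 1, so is the sign.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Estimate \eqref{cone} follows from Lemma \ref{linear} and $\Omega\le\mu+Z$. Write
\[
 q=J\zeta W_\lambda,\qquad \vec v=\vec v^{\,t}(t),\qquad \vec z=(z_0,z_1)=\vec u(t)-\vec v-(q,0).
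\]
Lemma \ref{linear} shows that $\mathcal M=\mathcal N+|U^5-Q^5|$ satisfies $\|\mathcal M\|_2\lesssim\sigma$. Since $r^{1/2}(rq)'=K(Q^5)$, \eqref{wbounds} gives
\[
 |(rz_0)'|+|rz_1|\le2r^{-1/2}K\mathcal M=2\int_r^\infty r'^{-3/2}\mathcal M\dd r'.
\]
Young's inequality gives $\|\vec z\|_\HH\lesssim\sigma$, which proves \eqref{close}. By Fubini's theorem,
\begin{align*}
 |\langle\vec v,\vec z\rangle_\HH|&\lesssim\int_0^\infty\big(|\gamma_t(t+r)|+|\gamma_t(t-r)|\big)\int_r^\infty r'^{-3/2}\mathcal M\dd r'\dd r\\
 &\le\int_\R\mu\mathcal M\dd y\lesssim\rho\sigma.
\end{align*}
Note that this does not require $\vec v$ to be small in $\HH$. Using $-\Delta q=q^5$, we expand
\[
 \EE(t)-JE_W=\langle\vec v,\vec z\rangle_\HH+\frac12\|\vec z\|_\HH^2-\frac16\int\big[(q+v+z_0)^6-q^6-6q^5(v+z_0)\big]\dd x.
\]
As $|v|\le r^{-1/2}\mu$, the last integral is $O\big(\int(Q^4\mu^2+\mu^6)\dd y+\sigma^2\big)=O(\rho\sigma)$. This proves \eqref{energy}.

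(ii) At $r=\lambda(t)$ we have $r^{1/2}|u|\ge S(0)-O(\theta)-\mu\ge\frac12$, so $\lambda(t)<r_0$. If $J=1$, then \eqref{cone} at $r=r_0$ gives $(\lambda/r_0)^{1/2}\lesssim r_0^{1/2}W_\lambda(r_0)\lesssim\alpha+\rho$.

(iii) We have $\|v^t(t)\|_{L^6}\lesssim\|\mu\|_{L^6({\rm d}y)}\lesssim\rho_0$. For $J\le1$, the integrals $\int u^6$ and $\int|u|^5u$ are therefore within $\frac14\int W^6$ of $J\int W^6$ and $J\zeta\int W^6$ respectively. For $J=2$ we have $\int u^6\ge\frac32\int W^6$. Both integrals are continuous in $t$.
\end{proof}

By \eqref{outer} and (ii), every time of type 1 satisfies
\begin{equation}\label{scalebound}
 \lambda(t)\lesssim(\delta+\rho(t))^2t.
\end{equation}

\begin{lemma}\label{window}
Let $\alpha,\alpha'$ be below a small absolute constant. Let $I\subset[R,\infty)$ be an interval of length $\tau$ such that
\[
 \sup_I\rho+\|h\|_{L^2(I)}+\delta\le\alpha,\qquad |u(r,t)|\le\alpha'r^{-1/2}\quad(t\in I,\ r\ge4\tau).
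\]
Then the type on $I$ is some $J\le1$, and there is $t\in I$ with
\[
 |\EE(t)-JE_W|\lesssim\alpha^2(\alpha+\alpha').
\]
\end{lemma}

\begin{proof}
By the weak type maximal inequality, there is a point $t$ in the middle third of $I$ at which the maximal function of $(h^2+g^2)\one_I$ is $O(\alpha^2/\tau)$. By Cauchy-Schwarz,
\begin{equation}\label{goodtime}
 \mu_t(r)\lesssim\alpha(r/\tau)^{1/2}
\end{equation}
for $r\le\tau/6$. For larger $r$ the same bound follows from $\mu_t\lesssim\rho(t)$.

If $J\ge1$, Proposition \ref{quiet}(ii) gives $e^{-y_1}<4\tau$. Then \eqref{goodtime} implies $\mu_t\lesssim\alpha e^{-(y-y_1)/2}$, and Lemma \ref{nosecond} excludes $J=2$. If $J=1$, then $Q^4\lesssim\min(r/\lambda,\lambda/r)^2$, so
\[
 \|Q^4\mu_t\|_2\lesssim\alpha(\lambda/\tau)^{1/2}\lesssim\alpha(\alpha+\alpha').
\]
For both $J=0$ and $J=1$ the conclusion now follows from \eqref{energy}.
\end{proof}

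\section{Proof of main theorem}

\subsection{Decay of the radiation}

\begin{lemma}\label{decay}
Let $\alpha\ge0$ and $\beta\ge\delta$ be below a small absolute constant. Let $t_b\ge0$ and $\ell>0$ satisfy $t_b+\ell\ge R$, and let $t_b+2\ell\le T\le\infty$. Assume the following.
\begin{itemize}
\item[(i)] $\|h\|_{L^2(t_b+\ell,t_b+2\ell)}\le\alpha$, and for all $t\ge t_b+\ell$,
\[
 N_t\big(h\one_{(-\infty,t_b+2\ell)}\big)\le\beta+\alpha\Big(\frac\ell{t-t_b}\Big)^{1/2}.
\]
\item[(ii)] The time $t_b+\ell$ has type $J\le1$, and $\EE(T)\ge JE_W-\beta^2$. If $J=1$, then $t_b=0$.
\end{itemize}
Then every finite $t\in[t_b+\ell,T]$ is quiet of type $J$, and
\[
 \rho(t)+\|h\|_{L^2(t,T)}\lesssim\beta+\alpha\Big(\frac\ell{t-t_b}\Big)^{1/2}.
\]
When $t_b=0$, assumption (i) follows, up to absolute factors in $\alpha$ and $\beta$, from $\sup_{[\ell,2\ell]}\rho+\|h\|_{L^2(\ell,2\ell)}\le\alpha$.
\end{lemma}

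\begin{proof}
For the last assertion, \eqref{N1} gives $\|h\|_{L^1(-R,2\ell)}\lesssim\alpha\ell^{1/2}$. Now apply \eqref{N2} and \eqref{gsmall}.

For the main assertion let $I_j=t_b+[2^j\ell,2^{j+1}\ell]$, and define
\[
 x_j=\|h\|_{L^2(I_j\cap(-\infty,T))},\qquad p_0=\alpha,\qquad p_{j+1}=2^{-1/2}p_j+x_{j+1}.
\]
By (i) and \eqref{N3}, $\rho\lesssim\beta+p_j$ on $I_j\cap(-\infty,T]$.

Suppose that $p_0,\dots,p_j$ are small and $I_j\subset(-\infty,T]$. Then the type is $J$ on $I_0\cup\dots\cup I_j$. Moreover some $t\in I_j$ satisfies
\[
 \EE(t)\le JE_W+O\big((\beta+p_j)^3\big).
\]
For $J=0$ this follows from \eqref{energy}. For $J=1$ it follows from Lemma \ref{window} and \eqref{outer}. By \eqref{balance} and (ii),
\begin{equation}\label{tail}
 x_{j+1}\le\|h\|_{L^2(t_b+2^{j+1}\ell,\,T)}\le C_1(\beta+p_j^{3/2}).
\end{equation}
If $I_j\not\subset(-\infty,T]$, then $x_{j+1}=0$. In both cases
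\[
 p_{j+1}\le2^{-1/2}p_j+C_1p_j^{3/2}+C_1\beta.
\]
While $p_j$ is small, the right side is at most $\frac34p_j+C_1\beta$. By induction $p_j\le(\frac34)^j\alpha+4C_1\beta$, so all the $p_j$ are small. Insert this bound in the term $p_j^{3/2}$. Since $(\frac34)^{3/2}<2^{-1/2}$, summation gives $p_j\lesssim\beta+2^{-j/2}\alpha$. Together with \eqref{tail}, this proves the lemma.
\end{proof}

\subsection{The global picture}

\begin{proposition}\label{global}
There are absolute constants $\delta_0,\kappa,C_0>0$ with the following property. If $\delta\le\delta_0$, there is $R_*\in[R,e^{C_0(1+E)}R]$ such that, with
\[
 \phi(t)=\delta+(R_*/t)^{1/2},
\]
one of the following holds.
\begin{itemize}
\item[(I)] All $t\ge R_*$ are quiet of the same type $J\le1$, and $\rho(t)+\|h\|_{L^2(t,\infty)}\lesssim\phi(t)$.
\item[(II)] There is a finite $T_*\ge4R_*$ with $\EE(T_*)=E_W-\kappa^2$ such that all times in $[R_*,T_*]$ have type 1. With $\lambda_*=\lambda(T_*)$, all $t\ge T_*+C_0\lambda_*$ have type 0. Moreover
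\begin{align}
 \rho(t)+\|h\|_{L^2(t,t')}&\lesssim\phi(t)+\frac{\lambda_*}{T_*-t'},&&R_*\le t\le t'<T_*;\label{before}\\
 \rho(t)+\|h\|_{L^2(t,\infty)}&\lesssim\phi(t)+\Big(\frac{\lambda_*}{t-T_*}\Big)^{1/2},&&t\ge T_*+C_0\lambda_*;\label{after}\\
 |\lambda(T_*-\tau)^{1/2}-\lambda_*^{1/2}|&\le\tfrac14\lambda_*^{1/2}+C_0\phi(T_*)\tau^{1/2},&&0\le\tau\le T_*/2;\label{drift}\\
 \lambda_*&\lesssim\phi(T_*)^2T_*.\label{lambdastar}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa$ be a small absolute constant and $\delta_0=\kappa^2$. In this proof, constants do not depend on $\kappa$ unless indicated.

\emph{Step 1: a first quiet interval.} Let $x_{-1}=\|h\|_{L^2(-R,R)}$ and $x_j=\|h\|_{L^2(2^jR,2^{j+1}R)}$ for $j\ge0$. Put $p_j=\sum_{i\le j}2^{-(j-i)/2}x_i$. By \eqref{gsmall} and \eqref{N3}, $\rho\lesssim\delta+p_j$ on $[2^jR,2^{j+1}R]$. Young's inequality gives $\sum p_j^2\lesssim\|h\|_2^2\lesssim E$. So $p_j\le\kappa^2$ for some $j$ with $1\le j\lesssim1+\kappa^{-4}E$. Put $R_*=2^{j-1}R$. Since $p_{j-1}\le\sqrt2p_j$,
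\[
 \sup_{[R_*,4R_*]}\rho+\|h\|_{L^2(R_*,4R_*)}\lesssim\kappa^2.
\]
By Lemma \ref{window} on $[R_*,2R_*]$ and \eqref{outer}, the type on $[R_*,4R_*]$ is some $J\le1$. By \eqref{energy}, $|\EE-JE_W|\lesssim\kappa^4$ on this interval.

Suppose that $J=0$, or that $J=1$ and $\EE>E_W-\kappa^2$ on $[R_*,\infty)$. Then $\EE(\infty)\ge JE_W$, because $\EE(\infty)$ is a nonnegative integer multiple of $E_W$. Lemma \ref{decay} with $t_b=0$, $\ell=R_*$ and $T=\infty$ gives (I).

Otherwise $J=1$, and there is a first time $T_*\ge R_*$ with $\EE(T_*)=E_W-\kappa^2$. Necessarily $T_*>4R_*$. Put
\[
 \phi_1(t)=\delta+\kappa^2(R_*/t)^{1/2},\qquad \delta_*=\phi_1(T_*)\lesssim\kappa^2.
\]
For each $T\in[2R_*,T_*]$, Lemma \ref{decay} shows that $[R_*,T]$ has type 1 and that
\begin{equation}\label{forward}
 \rho(t)+\|h\|_{L^2(t,T)}\lesssim\phi_1(t)+(E_W-\EE(T))_+^{1/2}\lesssim\kappa,\qquad R_*\le t\le T.
\end{equation}

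\emph{Step 2: before $T_*$.} From now on let $\ell=\lambda_*/\kappa$. By \eqref{scalebound}, $\lambda_*\lesssim\kappa^2T_*$, so $\ell\lesssim\kappa T_*$. By \eqref{cone} at time $T_*$,
\begin{equation}\label{nearstar}
 |u(r,t)|\lesssim\kappa^{1/2}r^{-1/2},\qquad r\ge\max(\ell,|t-T_*|).
\end{equation}
Let $n$ be the largest integer with $2^n\ell\le T_*/2$. For $0\le j\le n$ put
\[
 t_j=T_*-2^j\ell,\qquad \beta_j=\delta_*+(E_W-\EE(t_j))_+^{1/2}\lesssim\kappa.
\]
For $j<n$, apply Lemma \ref{window} on $[t_{j+1},t_j]$. By \eqref{forward} with $T=t_j$ and by \eqref{nearstar}, we may take $\alpha\lesssim\beta_j$ and $\alpha'\lesssim\kappa^{1/2}$. We obtain a time $t$ in this interval with $|\EE(t)-E_W|\lesssim\kappa^{1/2}\beta_j^2$. By \eqref{balance}, $\EE(t_{j+1})\ge\EE(t)-O(\delta^2)$. Thus
\[
 \beta_{j+1}\le C\delta_*+C\kappa^{1/4}\beta_j\le C\delta_*+\tfrac12\beta_j,
\]
and so $\beta_j\lesssim\delta_*+2^{-j}\kappa$.

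Given $t'\le t_0$, apply \eqref{forward} with $T=t_j$, where $j\le n$ is the largest index with $t_j\ge t'$. For $t'>t_0$, apply it with $T=T_*$. In both cases we get
\begin{equation}\label{before1}
 \rho(t)+\|h\|_{L^2(t,t')}\lesssim\phi_1(t)+\frac{\kappa\ell}{T_*-t'},\qquad R_*\le t\le t'<T_*.
\end{equation}
This implies \eqref{before}.

\emph{Step 3: the scale.} Let $\ell\le r\le T_*/2$ and $t,t'\in[T_*-r,T_*]$. By \eqref{nearstar} and Proposition \ref{quiet}(ii), $\lambda(t),\lambda(t')<r$. For $0<a^2\le r$, the function
\[
 a\mapsto rW_{a^2}(r)=a\big(1+a^4/(3r^2)\big)^{-1/2}
\]
has derivative at least $2/5$. Apply \eqref{cone} at the point $(r,t')$ twice, with vertex times $t$ and $t'$. This gives
\[
 |\lambda(t)^{1/2}-\lambda(t')^{1/2}|\lesssim(\rho(t)+\rho(t'))\,r^{1/2}.
\]
We sum this along $T_*-\tau,\,T_*-\tau/2,\dots$, using \eqref{before1}. Once the distance to $T_*$ is at most $\ell$, we take a last step with $r=\ell$, using \eqref{forward}. We estimate $\int|h|$ on the same intervals by Cauchy-Schwarz. For $0\le\tau\le T_*/2$ the result is
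\begin{equation}\label{chain}
 |\lambda(T_*-\tau)^{1/2}-\lambda_*^{1/2}|+\|h\|_{L^1(T_*-\tau,T_*)}\lesssim\kappa\ell^{1/2}+\delta_*\tau^{1/2}.
\end{equation}
Since $\kappa\ell^{1/2}=\kappa^{1/2}\lambda_*^{1/2}$, this proves \eqref{drift}. By \eqref{scalebound} and \eqref{before1},
\[
 \lambda(T_*/2)^{1/2}\lesssim(\delta_*+\lambda_*/T_*)T_*^{1/2}\lesssim\delta_*T_*^{1/2}+\kappa\lambda_*^{1/2}.
\]
Combining this with \eqref{chain} for $\tau=T_*/2$ gives $\lambda_*\lesssim\delta_*^2T_*$. This implies \eqref{lambdastar}.

\emph{Step 4: after $T_*$.} Let $t=T_*+\tau$ with $\tau\ge\ell$. Split $h\one_{(-\infty,T_*)}$ at the point $T_*-\min(\tau,T_*/2)$. Estimate the earlier part by \eqref{N2} and \eqref{before1}, and the later part by \eqref{N2} and \eqref{chain}. Since $\lambda_*/T_*\lesssim\delta_*$, we get
\begin{equation}\label{old}
 N_t\big(h\one_{(-\infty,T_*)}\big)\lesssim\delta_*+\kappa(\ell/\tau)^{1/2}.
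\end{equation}
By \eqref{balance}, $\|h\|_{L^2(T_*,\infty)}\lesssim1$. Repeat the selection of Step 1 with the intervals $T_*+[0,\ell]$ and $T_*+[2^j\ell,2^{j+1}\ell]$, $j\ge0$. The new sums satisfy $\sum p_j^2\lesssim1$, so $p_j\le\kappa$ for some $0\le j\lesssim\kappa^{-2}$. Put
\[
 \ell'=2^j\ell\lesssim_\kappa\lambda_*,\qquad I=T_*+[\ell',2\ell'].
\]
Then $\|h\|_{L^2(I)}\le\kappa$. By \eqref{old} and \eqref{N3}, for $t\ge T_*+\ell'$,
\[
 N_t\big(h\one_{(-\infty,T_*+2\ell')}\big)\lesssim\delta_*+\kappa\Big(\frac{\ell'}{t-T_*}\Big)^{1/2}.
\]
In particular $\rho\lesssim\kappa$ on $I$. By Lemma \ref{window} and \eqref{nearstar}, $I$ has a type $J'\le1$ and contains a time at which $|\EE-J'E_W|\lesssim\kappa^{5/2}$. But \eqref{balance} gives $\EE\le E_W-\kappa^2+O(\kappa^4)$ after $T_*$. Hence $J'=0$.

Lemma \ref{decay} with $t_b=T_*$ and $T=\infty$ now shows that all $t\ge T_*+\ell'$ have type 0, and that
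\[
 \rho(t)+\|h\|_{L^2(t,\infty)}\lesssim\delta_*+\kappa\Big(\frac{\ell'}{t-T_*}\Big)^{1/2}.
\]
Let $R_1=2(T_*+\ell')\lesssim_\kappa T_*$. For $t\le R_1$ we have $\delta_*\lesssim_\kappa\phi(t)$, so \eqref{after} holds in this range. For $t\ge R_1$ the right side of the last display is at most some $\alpha$ with $\alpha\lesssim\kappa$ and $\alpha\lesssim_\kappa\delta_*$. One more application of Lemma \ref{decay}, with $t_b=0$ and $R_1$ in place of $\ell$, gives
\[
 \rho(t)+\|h\|_{L^2(t,\infty)}\lesssim_\kappa\delta+\delta_*(T_*/t)^{1/2}\lesssim\phi(t),\qquad t\ge R_1.
\]
This completes the proof of \eqref{after}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\nu$ be a small absolute constant. Put
\[
 c=\nu^2,\qquad \eps_1=\nu\eps,\qquad a=(\nu\eps_1)^{-2}R_*.
\]
Then $\delta\le\nu\eps_1$, and $\phi\le2\nu\eps_1$ on $[a,\infty)$. We choose the periods so that the type $J_k\le1$ is constant on each of them and
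\begin{equation}\label{goal}
 \sup_{[a_k,b_k]}\rho+\|h\|_{L^2(a_k,b_k)}\lesssim\eps_1.
\end{equation}

\paragraph{One stable period} In case (I), take $m=1$ and $a_1=a$. In case (II) with $T_*\le4a$, \eqref{lambdastar} gives $\lambda_*\lesssim R_*$. Take $m=1$ and $a_1=8a$, and use \eqref{after}.

\paragraph{Two stable periods} In case (II) with $T_*>4a$, we have $\lambda_*\lesssim\nu^2\eps_1^2T_*$. Take $m=2$ and $a_1=a$. By \eqref{before}, on $[a,\frac34T_*]$ both $\sup\rho$ and the $L^2$ norm of $h$ are $O(\nu\eps_1)$. By \eqref{energy} and \eqref{balance}, $\|h\|_{L^2(3T_*/4,T_*)}\gtrsim\kappa$. For small $\eps_0$ we can therefore choose $b_1\in(\frac34T_*,T_*)$ and $a_2$ by
\[
 \|h\|_{L^2(3T_*/4,\,b_1)}=\eps_1,\qquad a_2=T_*+\eps_1^{-2}\lambda_*.
\]
For $k=1$, \eqref{goal} follows from \eqref{N2} and Hardy's inequality. For $k=2$ it follows from \eqref{after}.

By \eqref{before}, $\eps_1\lesssim\nu\eps_1+\lambda_*/(T_*-b_1)$, so $T_*-b_1\lesssim\lambda_*/\eps_1$. Then \eqref{drift} gives $\lambda(b_1)\ge\lambda_*/4$. Hence
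\[
 a_2-b_1\lesssim\eps_1^{-2}\lambda(b_1),\qquad a_2\le\tfrac32T_*\le2b_1.
\]
For $t\in[b_1,a_2]$ the interval $[t/2,t]$ contains $[\frac34T_*,b_1]$, so $\|h\|_{L^2(t/2,t)}\ge\eps_1\ge c\eps$. Finally, \eqref{balance}, \eqref{energy} and \eqref{goal} give $4\pi\int_{b_1}^{a_2}h^2=E_W+O(\eps_1^2)$. This proves (b). In all cases $a_1\le8a$, which proves (c).

\paragraph{Proof of (a)} For $t\in[a_k,b_k]$,
\[
 \|\vec v^{\,t}(t)-\vec v_k(t)\|_\HH\lesssim\|g\|_{L^2(t,\infty)}+\|h\|_{L^2(t,b_k)}\lesssim\eps_1.
\]
By \eqref{close} and \eqref{scalebound}, the decomposition holds with error $O(\eps_1)$ and with $\lambda(t)\lesssim\eps_1^2t$.

Write $v_k=v'+v''$, where $v''$ has outgoing profile $h\one_{(a_k,b_k)}$. The energy norm and the Strichartz norm of $v''$ are $O(\eps_1)$. For $t\ge a_k$, the wave $v'$ vanishes when $r<t-a_k$ and satisfies $|v'|\le r^{-1/2}\mu_{a_k}(r)$. Thus $\|v'(t)\|_{L^6}\lesssim\rho(a_k)$. With $m_j=\sup_{[2^j,2^{j+1}]}\mu_{a_k}$, we also have
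\[
 \|v'\|_{Y([a_k,\infty))}^5\lesssim\sum_{i\in\mathbb Z}2^i\sum_{j\ge i}2^{-j}m_j^5\lesssim\sum_jm_j^5\lesssim\rho(a_k)^5.
\]
Taking $\nu$ small completes the proof. \qed

\section{Optimality}

We prove Theorem \ref{sharp}. Two consequences of (a) will be used. First,
\begin{equation}\label{L6}
 \|u(t)-J_k\zeta W_{\lambda(t)}\|_{L^6}\le2\eps,\qquad t\in[a_k,b_k].
\end{equation}
Second, if $J_k=0$, the Strichartz estimates and the small data theory give
\begin{equation}\label{Ysmall}
 \|u\|_{Y([a_k,\infty))}\lesssim\eps.
\end{equation}

\subsection{The size of the tail: proof of (i)}

Take the data of a free wave whose outgoing profile $h_0$ is supported in $(1,2)$, with $4\pi\|h_0\|_2^2=4\eps^2$. Their norm is $\sqrt8\,\eps$, so the modified hypothesis holds for every $R>0$. The nonlinear solution stays small, and $\|h-h_0\|_2\lesssim\eps^5$. By \eqref{L6} there is no bubble, so $m=1$. The condition $4\pi\int_{a_1}^\infty h^2\le\eps^2$ then forces $a_1>1$, however small $R$ is.

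\subsection{The preparation period: proof of (ii)}

We use Beceanu's centre-stable manifold \cite[Theorem 1.1]{bec}. Let $\mathcal X$ be the space of radial pairs $f=(f_0,f_1)$ with $\nabla f_0,f_1\in L^2\cap L^{3/2,1}$. Let $\mathcal Y>0$ be the eigenfunction of $-\Delta-5W^4$ for its negative eigenvalue. The theorem provides a bounded linear functional $\mathcal L$ on $\mathcal X$, with $\mathcal L(f_0,0)=\int f_0\mathcal Y$, and a Lipschitz graph over a small ball in $\ker\mathcal L$, whose defining function is $O(\|f\|_{\mathcal X}^2)$. For $f$ on this graph, the solution $\tilde u$ with data $(W,0)+f$ exists for all $t\ge0$ and satisfies
\[
 \sup_{t\ge0}\|(\tilde u,\tilde u_t)(t)-(W,0)\|_\HH\lesssim\|f\|_{\mathcal X}.
\]
Fix a nonzero radial bump function $\varphi\ge0$ supported in the unit ball. By the intermediate value theorem, any small $f\in\mathcal X$ can be moved onto the graph by adding $(b\varphi,0)$ with $|b|\lesssim\|f\|_{\mathcal X}$. By scaling, the same holds around $W_\lambda$, uniformly for $\lambda$ near 1.

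These data are not compactly supported, so we replace their exterior part. Let $M$ be large, and put
\[
 \Psi=rW,\qquad s=t-r,\qquad p=t+r,\qquad D=\{t\ge0,\ r\ge t+M\}.
\]
Let $\Gamma=\{r=t+M\}$. Note that $\iint_Dr^{-4}\dd r\dd t\lesssim M^{-2}$.

\paragraph{A compactly supported exterior solution} Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$. D'Alembert's formula and a contraction in $L^\infty(D)$ give a solution $\psi^e=O(1)$ of $\psi_{tt}-\psi_{rr}=\psi^5/r^4$ in $D$ with data
\[
 \big(\Psi\chi(r/M),\ -\Psi M^{-1}\chi'(r/M)\big).
\]
At $t=0$ we have $\psi^e_t+\psi^e_r=\Psi'\chi(r/M)=O(r^{-3})$. Since $r\ge p/2$ in $D$, integration along incoming rays gives $|\psi^e_t+\psi^e_r|\lesssim p^{-3}$. Hence $k(p)=(\psi^e-\Psi)|_\Gamma$ satisfies $k(M)=0$ and $|k'|\lesssim p^{-3}$.

\paragraph{A second exterior solution with the same trace} A contraction in $L^\infty(D)$ solves
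\[
 \omega(s,p)=k(p)-\frac14\int_s^{-M}\!\!\int_{-s'}^p\frac{(\Psi+\omega)^5-\Psi^5}{r'^4}\dd p'\dd s',\qquad r'=\frac{p'-s'}2.
\]
Then $\Psi+\omega$ solves the same equation in $D$ and equals $\psi^e$ on $\Gamma$. Also $|\omega_p|\lesssim p^{-3}$, and $\omega_s=0$ at $t=0$. So at $t=0$ we have $\omega_t=\omega_r=O(r^{-3})$ and $\omega(M,0)=0$. In particular $\omega(r,0)=\omega_\infty+O(r^{-2})$ for some $\omega_\infty=O(M^{-2})$.

Extend the data of $\omega$ by zero to $r<M$, and put $\lambda=(1+\omega_\infty)^2$. The pair
\[
 f=(W+\omega/r-W_\lambda,\ \omega_t/r)|_{t=0}
\]
satisfies $|\nabla f_0|+|f_1|\lesssim(1+r)^{-2}(M+r)^{-2}$. Thus $\|f\|_{\mathcal X}\lesssim M^{-1}$. After adding $(b\varphi,0)$, we obtain a global solution $\tilde u$ that stays $O(M^{-1})$-close to $(W_\lambda,0)$ in $\HH$. By finite speed of propagation, $r\tilde u=\Psi+\omega$ in $D$.

\paragraph{Gluing} Define $u=\psi^e/r$ in $D$ and $u=\tilde u$ elsewhere. The two pieces agree on the characteristic $\Gamma$, so $u$ solves the equation across it. It is continuous in $\HH$ and belongs to $Y(I)$ for bounded $I$. Hence $u$ is a global solution of (CP1), with data supported in $\{r\le3M\}$.

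Fix $M$ large. On $\{\frac12<r<1\}$, the $L^6$ norm of $u(t)$ is bounded below uniformly in $t$, while that of $W_{\lambda'}$ is $O(\lambda'^{1/2})$. So \eqref{L6} forces $J_1=1$ and $\lambda(a_1)\gtrsim1$. Therefore $a_1\ge\eps^{-2}\lambda(a_1)\gtrsim\eps^{-2}$.

\subsection{The collision period: proof of (iii)}

Duyckaerts-Merle \cite{dm} constructed, after time reversal, a global radial solution $V$ of energy $E_W$ that scatters as $t\to+\infty$ and satisfies $\|\vec V(t)-(W,0)\|_\HH\lesssim e^{c_1t}$ for $t\le0$, where $c_1>0$.

The $L^5L^{10}$ norm of $W$ on $\{|x|>|t|\}$ is finite. Perturbation theory outside the light cone with vertex $(0,-t)$ therefore gives $\|\vec V(t)-(W,0)\|_{\HH(2t)}\lesssim e^{-c_1t}$ for large $t$. Hence $V(r,t)\ge1/(2r)$ for $2t<r<3t$ and large $t$. Consequently
\begin{equation}\label{Vlower}
 \|V\|_{Y([t,\infty))}\gtrsim(1+t_+)^{-1/2},\qquad t\in\R.
\end{equation}
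Fix $L$ such that $V$ emits at least $E_W/2$ during $[-L,L]$.

Let $u(t)=V(t-T)$. If $T$ is large in terms of $\eps$, the hypothesis of Theorem \ref{main} holds with some $R\lesssim\eps^{-2}$, and (c) gives $a_1<T-L$. By (a), the interval $[T-L,T+L]$ is not contained in a stable period. So $m=2$ and $b_1<T+L$. By \eqref{Ysmall} and \eqref{Vlower}, $a_2-T\gtrsim\eps^{-2}$. The set $\{V(t):t\le L\}$ is precompact in $L^6$, so \eqref{L6} gives $\lambda(b_1)\lesssim1$. Therefore $a_2-b_1\gtrsim\eps^{-2}\lambda(b_1)$.

\subsection{Dependence on the energy: proof of (iv)}

Fix a nonzero $\Phi\in C_c^\infty(0,1)$ and a small absolute constant $\eta>0$. For small $d>0$ put $H=(\eta^2/d)^{1/5}$ and
\[
 u_L(r,t)=\frac Hr\,\Phi\Big(\frac{r-t-1}d\Big),\qquad t\ge0.
\]
This is a free wave supported in a thin outgoing shell. Let $u=u_L+w$ be the solution of (CP1) with the same data. Its energy is comparable to $H^2/d$, hence to $d^{-7/5}$.

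We show that $|w|\le\eta(1+t+r)^{-1}$ by a weighted pointwise estimate in the manner of John \cite{john}. In the coordinates $s=t-r$, $p=t+r$, as long as this bound holds we have
\[
 |F|\lesssim(1+p)^{-4}\big(H^5\one_{(-1-d,-1)}(s)+\eta^5\big),
\]
and $F$ is supported in $-2\le s\le p$. The radial Duhamel formula gives
\[
 |w(r,t)|\lesssim\frac1r\int_{|t-r|}^{t+r}\int_{-2}^p|F|\dd s\dd p\lesssim\frac{\eta^2}r\int_{|t-r|}^{t+r}\frac{{\rm d}p}{(1+p)^3}\lesssim\frac{\eta^2}{1+t+r}.
\]
By continuity the bound persists. So $u$ is bounded, and hence global.

In $\{r<t\}$ we have $u=w$, whose $L^6$ norm is $O(\eta)$. Since $\lambda(t)\le\eps^2t$, \eqref{L6} excludes a bubble. Thus $m=1$, and \eqref{Ysmall} holds. On a fixed fraction of the shell, $|u|\gtrsim H/(1+t)$. This gives
\[
 \|u\|_{Y([t,\infty))}\gtrsim Hd^{1/10}(1+t)^{-3/5}\gtrsim d^{-1/10}(1+t)^{-3/5}.
\]
Therefore $a_1\gtrsim d^{-1/6}\gtrsim E^{5/42}$ for small $d$. \qed

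\begin{thebibliography}{99}
\bibitem{bec} M. Beceanu, A centre-stable manifold for the energy-critical wave equation in $\R^3$ in the symmetric setting, \emph{J. Hyperbolic Differ. Equ.} 11 (2014); arXiv:1212.2285.
\bibitem{chs} X. Chen, J. Holmer and S. Shen, Conformal oscillation, a global Kelvin tower, and concentric Type II blow-up for the three-dimensional quintic wave equation, arXiv:2611.41699.
\bibitem{dk} R. Donninger and J. Krieger, Nonscattering solutions and blowup at infinity for the critical wave equation, \emph{Math. Ann.} 357 (2013), 89--163.
\bibitem{dkm} T. Duyckaerts, C. Kenig and F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, \emph{Camb. J. Math.} 1 (2013), 75--144.
\bibitem{dkmodd} T. Duyckaerts, C. Kenig and F. Merle, Soliton resolution for the radial critical wave equation in all odd space dimensions, \emph{Acta Math.} 230 (2023), 1--92.
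\bibitem{dm} T. Duyckaerts and F. Merle, Dynamics of threshold solutions for energy-critical wave equation, \emph{Int. Math. Res. Pap.} (2008), rpn002.
\bibitem{jl} J. Jendrej and A. Lawrie, Soliton resolution for the energy-critical nonlinear wave equation in the radial case, \emph{Ann. PDE} 9 (2023), article 18.
\bibitem{john} F. John, Blow-up of solutions of nonlinear wave equations in three space dimensions, \emph{Manuscripta Math.} 28 (1979), 235--268.
\bibitem{km} C. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical focusing non-linear wave equation, \emph{Acta Math.} 201 (2008), 147--212.
\bibitem{shen1} R. Shen, Dynamics of 3D focusing, energy-critical wave equation with radial data, arXiv:2507.00391.
\bibitem{shen2} R. Shen, Nonexistence of multi-bubble radial solutions to the 3D energy critical wave equation, preprint. We follow the statement of its Theorem 1.2 given in the introduction of \cite{chs}.
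\end{thebibliography}

\end{document}
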